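# Exact existence threshold, stability and pinning of bright solitons in Bose–Einstein condensates with field-induced dipole moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the one-dimensional model of a condensate whose dipole moments are induced by a periodically modulated field. Nodeless bright solitons exist if and only if the contact repulsion $g$ is smaller than the principal eigenvalue $g_*$ of the dipolar interaction on one period. For parameters at which the critical value $3.45$ was reported numerically, $4.04<g_*<4.15$. Orbitally stable solitons exist for all $g<g_*$, even if the mean interaction is repulsive. In the absence of contact repulsion, every linearly stable nodeless soliton with a large norm is a single narrow peak, and the Vakhitov–Kolokolov criterion is not sufficient for stability. We also find the norm at which the ground state jumps from a minimum of the field to a maximum, and derive the law of motion of kicked solitons.

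## 1. Introduction

Dipole-dipole interactions (DDI) give Bose–Einstein condensates a long-range nonlinearity, which can bind bright solitons in a cigar-shaped trap [1, 2]. Cuevas *et al* [2] found, numerically and by a broad-soliton argument, that such solitons disappear when the contact repulsion exceeds the integral of the DDI kernel. A similar threshold was proved for uniform aggregation-diffusion equations in [3].

Periodic modulation of the nonlinearity creates a *nonlinear lattice* [4]. Local lattices of this kind may impose a minimum norm on solitons [5] and cause drift instabilities that the Vakhitov–Kolokolov (VK) criterion [6] does not detect [7, 8]. Their competition with a linear lattice may enhance mobility [9]. For periodic nonlocal equations without a competing contact term, existence results are given in [10].

Abdullaev, Gammal, Malomed and Tomio introduced *nonlocal* nonlinear lattices in dipolar condensates, first for permanent dipoles [11] and then for field-induced ones [12]. Using simulations and a Gaussian ansatz, they reported in [12] a critical contact repulsion, a change of the soliton's position as its chemical potential varies, and both mobile and trapped solitons. They concluded that stability follows the VK criterion exactly. To our knowledge, none of these findings has been proved, and the critical repulsion has not been identified.

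Our objective is to put the model of [12] on an exact footing. We determine the existence threshold, which turns out to be larger than the reported one, and prove that stable solitons persist all the way up to it. We then obtain a necessary stability condition for *all* nodeless solitons with a large norm, with no assumption on their shape. This condition produces unstable families that satisfy the VK criterion. Finally, we locate the change of position and find the depinning velocity. No ansatz or simulation is used.

The model is specified in Sec. 2. Existence and stability are treated in Sec. 3, and the motion of solitons in Sec. 4. Sec. 5 contains the conclusions.

## 2. The model

### The Gross–Pitaevskii equation

For attractive DDI and no axial trap, the equation derived in [12] is

$$
i\phi_t=H\phi+g|\phi|^2\phi-(K|\phi|^2)\phi,\qquad H=-\tfrac12\partial_x^2+\beta f^2,\qquad K\rho=f\cdot R*(f\rho). \tag{1}
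$$

Here $\beta$ is the scaled polarizability, and $f=f_0+f_1\cos kx$, with $f_0,f_1>0$, is the field profile. Its period is $\Lambda=2\pi/k$. A bar denotes the average over a period, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mathbb R)$. The letters $c,C$ denote positive constants.

Our results hold for both the single-mode kernel [1] and the simplified kernel [2]:

$$
R_1=\frac{10}{\pi}\Big[(1+2x^2)e^{x^2}\mathrm{erfc}|x|-\frac{2|x|}{\sqrt\pi}\Big]=\frac{5}{\pi^{3/2}}\int_0^\infty t^2e^{-t^2/4-t|x|}dt,\qquad R_2=\frac{10}{\pi(1+\pi x^2)^{3/2}} .
$$

Their Fourier transforms are

$$
\hat R_1(q)=\frac{10}{\pi^{3/2}}\int_0^\infty\frac{t^3e^{-t^2/4}}{t^2+q^2}dt,\qquad \hat R_2(q)=\frac{20}{\pi^{3/2}}\,z\,\mathrm K_1(z),\quad z=\frac{|q|}{\sqrt\pi},
$$

where $\mathrm K_1$ is the modified Bessel function. Thus $R$ and $\hat R$ are even, positive and strictly decreasing on the positive half-line. Moreover, $R$ is Lipschitz, $R\le C(1+|x|)^{-3}$, $\hat R(0)=20/\pi^{3/2}$ and $R_0\equiv R(0)=10/\pi$. Near the origin,

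$$
R_0-R(x)\sim\kappa|x|^s,\qquad (s,\kappa)=(1,\,40/\pi^{3/2})\ \text{ for }R_1,\qquad (s,\kappa)=(2,\,15)\ \text{ for }R_2. \tag{2}
$$

### Conserved quantities

Let $\mu_0$ be the bottom of the spectrum of $H$, and let $p>0$ be the periodic solution of $Hp=\mu_0p$. We define

$$
T(u)=(u,(H-\mu_0)u)=\tfrac12\int p^2|(u/p)'|^2,\qquad Q(u)=(|u|^2,K|u|^2)-g\int|u|^4 .
$$

The norm $N=\|u\|^2$ and the energy $E=T-\frac12Q$ are conserved. The nonlinearity is locally Lipschitz on $H^1(\mathbb R)$, and

$$
|Q(u)|\le CN\|u\|_\infty^2\le CN^{3/2}\|u'\|, \tag{3}
$$

so Eq. (1) is globally well posed in $H^1$ [13].

A *soliton* is a nonzero solution $\phi=e^{-i\mu t}u(x)$ with $u\in H^1$. It is *nodeless* if $u>0$ up to a constant phase. A nonnegative soliton is nodeless, because it solves a linear second-order ordinary differential equation and cannot have a double zero. A *ground state* is a minimizer of $E$ at fixed $N$.

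## 3. Bright solitons: existence and stability

### 3.1. The critical contact repulsion

Let $f^\pm=\max(\pm f,0)$ and $K^\pm\rho=f^\pm R*(f^\pm\rho)$. For $f_1\le f_0$ we simply have $K^+=K$. Define $g_*$ as the largest eigenvalue of $K^+$ acting on $\Lambda$-periodic functions.

**Theorem 1.** *If $g<g_*$, a nodeless soliton exists for every $\mu<\mu_0$. If $g\ge g_*$, there is no soliton with $\mu\le\mu_0$, and no nodeless soliton at any $\mu$. The threshold does not depend on $\beta$ or $\mu$, and*

$$
\hat R(0)\overline{(f^+)^2}\ \le\ g_*\ \le\ \hat R(0)\overline{(f^+)^2}+\hat R(k)\Big[(f_0+f_1)^2-\overline{(f^+)^2}\Big]. \tag{4}
$$

We first recall the standard splitting argument of concentration-compactness [14].

**Lemma 1.** *If $u_n\rightharpoonup u$ in $H^1$ and $r_n=u_n-u$, then $F(u_n)=F(u)+F(r_n)+o(1)$ for $F=N,T,Q$. If $u_n$ is bounded in $H^1$ and $Q(u_n)\ge c$, then, after shifts by multiples of $\Lambda$, a subsequence has a nonzero weak limit.*

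*Proof.* The claim is immediate for the quadratic forms $N$ and $T$. The functions $r_n$ are uniformly bounded and tend to zero locally uniformly. Hence $|u_n|^2=|u|^2+|r_n|^2+o(1)$ in $L^2$, and $|r_n|^2\rightharpoonup0$ in $L^2$. Since $K-g$ is bounded on $L^2$, the claim follows for $Q$. Finally, (3) keeps $\|u_n\|_\infty$ away from zero, and a shift moves the maximum of $|u_n|$ into $[0,\Lambda]$. ∎

*Proof of Theorem 1.* The key fact is

$$
\sup_{0\le\rho\in L^2(\mathbb R)}\frac{(\rho,K\rho)}{\|\rho\|^2}=g_* . \tag{5}
$$

On periodic functions, $K^+$ is compact and self-adjoint, with a kernel that is positive on the set $\{f>0\}$. By the Perron–Frobenius theorem, $K^+w=g_*w$ for a periodic $w$ that is positive on this set and zero elsewhere. The inequality

$$
2\rho(x)\rho(y)\le\rho(x)^2\frac{w(y)}{w(x)}+\rho(y)^2\frac{w(x)}{w(y)},
$$

used on that set, gives $(\rho,K^+\rho)\le g_*\int_{f>0}\rho^2$. Since $f^-(x+\Lambda/2)\le f^+(x)$, we also have $(\rho,K^-\rho)\le g_*\int_{f<0}\rho^2$ for $\rho\ge0$. The cross term between $f^+$ and $f^-$ in $(\rho,K\rho)$ is nonpositive, so the supremum is at most $g_*$. The restrictions of $w$ to $[0,n\Lambda]$ approach this value as $n\to\infty$, because $R$ is integrable. This proves (5).

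Let $g\ge g_*$. By (5), a soliton satisfies $T(u)+(\mu_0-\mu)N=Q(u)\le0$. This is impossible for $\mu\le\mu_0$, as $T(u)>0$. A nodeless soliton is a positive eigenfunction of $H+gu^2-Ku^2$, so $\mu$ is the bottom of the spectrum of this operator. The added potential vanishes at infinity, which forces $\mu\le\mu_0$.

Let $g<g_*$ and $\mu<\mu_0$. The norm defined by $\|u\|_\mu^2=T+(\mu_0-\mu)N$ is equivalent to the $H^1$ norm. Put $S=\sup\{Q(u):\|u\|_\mu=1\}$. This is finite by (3). It is positive by (5), since squares of smooth compactly supported functions are dense among nonnegative $L^2$ functions.

By Lemma 1, a maximizing sequence has, after shifts, a weak limit $u$ with $\theta=\|u\|_\mu^2\in(0,1]$, and

$$
S\le S[\theta^2+(1-\theta)^2].
$$

Thus $\theta=1$, and $u$ is a maximizer. So is $|u|$, and its Euler–Lagrange equation states that $S^{-1/2}|u|$ is a soliton.

On periodic functions, convolution with $R$ lies between $\hat R(0)\Pi_0$ and $\hat R(k)+[\hat R(0)-\hat R(k)]\Pi_0$, where $\Pi_0$ projects onto constants. Multiplying by $f^+$ on both sides gives (4). ∎

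For $f_0=1$, $f_1=0.5$, $\Lambda=0.5$, $\beta=0$ and $\mu=-2$, no solitons were found in [12] above $g=3.45$. In this case $\overline{f^2}=9/8$. Also, $\hat R(4\pi)<0.091$ for both kernels, since $\hat R_1(q)\le4\hat R(0)/q^2$ and $\hat R_2(4\pi)<0.02$. Therefore

$$
4.04<g_*<4.15 .
$$

For a short-period field with $f_1\le f_0$, Eq. (4) shows that the threshold is set by the mean square of the field, $f_0^2+f_1^2/2$, rather than by the square of its mean.

### 3.2. Stable solitons for all $g<g_*$

We introduce the mean dipolar attraction in the lowest Bloch state and a critical norm:

$$
g_0=\frac{\overline{p^2Kp^2}}{\overline{p^4}},\qquad N_c=\inf\Big\{\frac{2T(\psi)}{Q(\psi)}:\ \|\psi\|=1,\ Q(\psi)>0\Big\}.
$$

**Theorem 2.** *Let $g<g_*$.*

*(a) For $N>N_c$, ground states exist, are nodeless, and form an orbitally stable set: a solution that starts sufficiently close to this set in $H^1$ stays close to it for all times. For $N<N_c$ there is no ground state.*

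*(b) If $g<g_0$, then $N_c=0$. If $g_0\le g<g_*$, then $0<N_c<\infty$.*

*(c) Any two ground states with norms $N_2>N_1>N_c$ obey the strict VK inequality $\mu_2<\mu_1$.*

*Proof.* (a) Let $I(N)$ be the infimum of $E$ at norm $N$. It is finite by (3). Broad states of the form $p(x)z(x/L)$, suitably normalized, show that $I\le0$. For $N<N_c$ every state has $E>0$, so there is no minimizer. For $N>N_c$ we have $I(N)<0$.

If $u$ has norm $\theta N$ with $0<\theta\le1$, then $T\ge0$ gives

$$
E(u)\ge\theta^2E(u/\sqrt\theta)\ge\theta^2I(N). \tag{6}
$$

A minimizing sequence is bounded in $H^1$ and has $Q\ge c$. By Lemma 1 and (6), after shifts it has a weak limit $u$ with norm $\theta N>0$, and $I\ge[\theta^2+(1-\theta)^2]I$. Hence $\theta=1$. Then $r_n\to0$ in $L^2$, so $Q(r_n)\to0$, and the splitting of $E$ gives $T(r_n)\to0$.

Every minimizing sequence is therefore precompact in $H^1$ up to lattice shifts. Together with the conservation laws, this yields orbital stability by the Cazenave–Lions argument [15]. If $u$ is a minimizer, so is $|u|$. Hence $|u|>0$, and the equality $\||u|'\|=\|u'\|$ makes the phase constant.

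(b) $N_c$ is finite by (5). Write $\psi=pz$, $r=|z|^2$ and $q=p^2Kp^2-gp^4$. Then

$$
Q(\psi)=\int qr^2-\tfrac12\iint (fp^2)(x)\,(fp^2)(y)\,R(x-y)\,[r(x)-r(y)]^2 .
$$

We use $\|z\|_\infty^2\le\|z\|\|z'\|$ and $\|z(\cdot+h)-z\|^2\le2|h|\|z\|\|z'\|$. As $\int|h|R(h)\,dh<\infty$, they bound the double integral by $C\|z\|^2\|z'\|^2$. The function $q-\bar q$ has a bounded primitive, so its contribution is at most $C\int|z|^3|z'|\le C\|z\|^2\|z'\|^2$. Thus, for $\|\psi\|=1$,

$$
\Big|Q(\psi)-(g_0-g)\,\overline{p^4}\int|z|^4\Big|\le C\,T(\psi).
$$

For $g\ge g_0$ this gives $N_c\ge2/C$. For $g<g_0$, an envelope $z$ of width $L\to\infty$ has $T=O(L^{-2})$ and $Q\ge c/L$, so $N_c=0$.

(c) Let $T_j,Q_j$ be evaluated on the ground states normalized to one. Then $Q_j>0$ and $\mu_j-\mu_0=T_j-N_jQ_j$. Minimality gives

$$
T_j-\tfrac12N_jQ_j\le T_i-\tfrac12N_jQ_i,\qquad \{i,j\}=\{1,2\}.
$$

Adding the two inequalities yields $Q_2\ge Q_1$. Using this in the one with $j=2$, we obtain $\mu_2\le\mu_1-(N_2-N_1)Q_1<\mu_1$. ∎

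For $\beta=0$ we have $g_0=\hat R(0)f_0^2+\hat R(k)f_1^2/2$. In the above example, $3.59<g_0<3.61$. In the window $g_0<g<g_*$ the uniform condensate is repulsive on average, and the stable solitons exist only because of the lattice.

### 3.3. Stability at large norm ($g\le0$)

From now on we assume $f_1<f_0$, so that $f_{\min}=f_0-f_1>0$ and $f_{\max}=f_0+f_1$. We define

$$
N_0=\frac{2\beta}{R_0}=\frac{\pi\beta}{5},\qquad \Delta=\beta-\tfrac12NR_0=\tfrac12R_0(N_0-N).
$$

Perturbations $\phi=e^{-i\mu t}(u+\xi_1+i\xi_2)$ of a nodeless soliton obey, in the linear approximation, $\partial_t\xi_1=L_-\xi_2$ and $\partial_t\xi_2=-L_+\xi_1$, where

$$
L_-=H+gu^2-Ku^2-\mu,\qquad L_+\xi=L_-\xi+2gu^2\xi-2uK(u\xi).
$$

We call the soliton *exponentially unstable* if this system has a real eigenvalue $\lambda>0$.

**Theorem 3.** *For every $\varepsilon>0$ there is $N_\varepsilon$, independent of $\beta\in\mathbb R$ and $g\le0$, with the following property. A nodeless soliton with $N\ge N_\varepsilon$ is exponentially unstable unless a fraction $1-\varepsilon$ of its norm lies within distance $\varepsilon$ of a single point $\zeta$. If $|N-N_0|\ge\varepsilon N$, the same holds with $\zeta$ required to be a maximum of $f$ for $N>N_0$, and a minimum of $f$ for $N<N_0$.*

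The proof rests on an exact rearrangement of the energy. Put $\psi=u/\sqrt N$ and $\nu=|\psi|^2$. Let $\langle\cdot\rangle$, Var and Cov refer to the probability density $\nu$. The energy per particle, $e=E/N+\mu_0$, is

$$
e=\tfrac12\|\psi'\|^2+\tfrac12gN\|\nu\|^2+\Delta\langle f^2\rangle+\tfrac12N\Gamma,\qquad \Gamma=\iint\gamma(x,y)\nu(x)\nu(y), \tag{7}
$$

where

$$
\gamma(x,y)=\tfrac12R_0[f(x)-f(y)]^2+f(x)f(y)[R_0-R(x-y)]\ \ge\ c\min(|x-y|^s,1). \tag{8}
$$

Thus $\Gamma$ measures the spread of the soliton, while the linear and nonlinear lattices combine into the single potential $\Delta f^2$. The operator $D=\partial_x+\partial_y$ annihilates $R(x-y)$. Consequently, $D\gamma$ and $D^2\gamma$ are bounded, continuous and zero at $x=y$.

*Proof of Theorem 3.*

*Step 1: a necessary condition.* We show that a nodeless soliton which is not exponentially unstable satisfies

$$
(\xi,L_+\xi)\ge0\quad\text{for all real }\xi\in H^1\text{ with }(\xi,u)=0. \tag{9}
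$$

This is a form of the Jones–Grillakis criterion [16, 17], and we include the short argument.

The potential $gu^2-Ku^2$ is negative. Testing $L_-\ge0$ on broad states $p(x)z(x/L)$ therefore gives $\mu<\mu_0$. So zero is a simple isolated eigenvalue of $L_-$, and $L_-\ge c$ on $u^\perp$. Let $\Pi$ project onto $u^\perp$, and consider there

$$
A(\lambda)=\Pi L_+\Pi+\lambda^2L_-^{-1}.
$$

The difference $L_+-L_-$ is bounded and relatively compact. Hence the essential spectrum of $A(\lambda)$ is positive, and $A(\lambda)\ge2\lambda-C$. If (9) fails, the bottom of the spectrum of $A(0)$ is negative. By continuity, $A(\lambda)\xi=0$ for some $\lambda>0$ and $\xi\ne0$. Then $e^{\lambda t}(\xi,-L_+\xi/\lambda)$ is a growing mode.

It remains to study an arbitrary sequence of nodeless solitons satisfying (9), with $N\to\infty$ and with arbitrary $\beta$ and $g\le0$. It suffices to prove the asserted concentration along a subsequence.

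*Step 2: an inequality free of $\beta$.* Let $\chi$ be bounded and Lipschitz, and put $\chi_0=\chi-\langle\chi\rangle$. For $\xi=\psi\chi_0$ we have $(\xi,L_-\xi)=\frac12\langle\chi'^2\rangle$. As $g\le0$, condition (9) gives

$$
4N(\nu\chi_0,K\nu\chi_0)\le\langle\chi'^2\rangle .
$$

Because $\hat R>0$, the Cauchy–Schwarz inequality in Fourier space yields $|(R*F)(y)|^2\le R_0(F,R*F)$. Take $F=f\nu\chi_0$ and put $h_y(x)=f(x)R(x-y)$. Then

$$
4N\,\mathrm{Cov}(h_y,\chi)^2\le R_0\langle\chi'^2\rangle\quad\text{for all }y\text{ and }\chi. \tag{10}
$$

*Step 3: the soliton is not spread out.* Let $m$ be the largest weight that $\nu$ gives to a unit interval, attained on $[y,y+1]$. Then $\langle h_y\rangle\ge c_1m$ with $c_1=f_{\min}R(1)$. The cubic decay of $R$ gives $\langle|x-y|h_y\rangle\le Cm$.

Choose $\chi=\max(1-4m|x-y|,0)$. Its support has length $1/(2m)$, so $\langle\chi\rangle\le\frac12+m$. There is thus a constant $m_0>0$ such that, for $m\le m_0$,

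$$
\mathrm{Cov}(h_y,\chi)=\langle h_y\rangle(1-\langle\chi\rangle)-\langle h_y(1-\chi)\rangle\ge c_1m(\tfrac12-m)-4Cm^2\ge\tfrac14c_1m .
$$

Since $\langle\chi'^2\rangle\le16m^2$, inequality (10) would then give $N\le64R_0/c_1^2$. Hence $m>m_0$ for large $N$.

*Step 4: there is only one peak.* Shift the heaviest interval into a bounded region by a multiple of $\Lambda$. A subsequence of $\nu$ converges vaguely to a measure $\nu_\infty$ of total weight $M\in[m_0,1]$. Taking $\chi=h_y$ in (10) gives $\mathrm{Var}(h_y)\le CN^{-1/2}$ for every $y$. As $h_y$ vanishes at infinity,

$$
\int h_y^2\,d\nu_\infty=\Big(\int h_y\,d\nu_\infty\Big)^2\le M\int h_y^2\,d\nu_\infty .
$$

So $M=1$, and each $h_y$ is constant on the support of $\nu_\infty$. For two points $x,x'$ of this support, $f(x)R(x-y)=f(x')R(x'-y)$ for all $y$. The two sides have unique maxima at $y=x$ and $y=x'$, whence $x=x'$. Therefore $\nu\to\delta(x-\zeta)$ for some $\zeta$.

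*Step 5: its position.* The stationary equation implies $u\in H^3$, so we may differentiate (7) twice with respect to a rigid translation of $\psi$. The first derivative vanishes. The second equals $2(\psi',L_+\psi')$, which is nonnegative by (9). Thus

$$
\Delta\langle(f^2)'\rangle+\tfrac12N\iint D\gamma\,\nu\nu=0,\qquad \Delta\langle(f^2)''\rangle+\tfrac12N\iint D^2\gamma\,\nu\nu\ge0 .
$$

Both double integrals tend to zero by Step 4. If $|N-N_0|\ge\varepsilon N$, division by $|\Delta|$ gives $(f^2)'(\zeta)=0$ and $\mathrm{sgn}(\Delta)\,(f^2)''(\zeta)\ge0$. So $\zeta$ is a minimum of $f$ if $\Delta>0$, and a maximum if $\Delta<0$. ∎

Theorem 3 makes no reference to the slope $d\mu/dN$, and the slope does not in fact decide stability.

**Corollary.** *Let $g=0$ and fix $\beta$. For all sufficiently large $N$, the energy has a nodeless minimizer among the states of norm $N$ that are even about $x=\Lambda/2$. These solitons obey the strict VK inequality, and all of them are exponentially unstable.*

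*Proof.* Let $I_e$ be the infimum in the even class, and put $B=\frac14R_0f_{\max}^2N^2$. Two equal bumps of small fixed width, placed at $x=0$ and $x=\Lambda$, give

$$
I_e\le CN-\tfrac14f_{\max}^2\big[R_0+\tfrac12R(\Lambda)\big]N^2<-B
$$

for large $N$. Let an even minimizing sequence have a weak limit with norm $\theta N$. The remainder $r_n$ consists of two equal halves that escape to opposite infinities. Their mutual interaction tends to zero, so $E(r_n)\ge-(1-\theta)^2B+o(1)$. If $\theta<1$, Lemma 1 and (6), applied in the even class, give

$$
I_e\ge\theta^2I_e-(1-\theta)^2B>[\theta^2+(1-\theta)^2]I_e\ge I_e,
$$

a contradiction. Hence a minimizer exists. It solves the full stationary equation, because that equation preserves the symmetry, and it is nodeless as before.

The proof of Theorem 2(c) applies unchanged within the even class. Finally, an even state cannot have more than half of its norm near a single maximum of $f$, so it is unstable by Theorem 3. ∎

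### 3.4. Switching of the ground state ($g=0$)

For $g=0$ we have $g<g_0$, so stable ground states exist at every norm. We now determine their position, including the region $N\approx N_0$ left open by Theorem 3. With $s$ and $\kappa$ from (2), define

$$
a=\frac2{s+2},\qquad e_s=\inf_{\|\Phi\|=1}\Big[\tfrac12\|\Phi'\|^2+\tfrac12\iint|x-y|^s\Phi^2(x)\Phi^2(y)\Big],\qquad b_*=e_s\kappa^a\,\frac{f_{\max}^{2a}-f_{\min}^{2a}}{f_{\max}^2-f_{\min}^2}.
$$

The uncertainty inequality gives $e_s>0$ and $e_2=1/\sqrt2$.

**Theorem 4.** *Let $N\to\infty$, with $\beta$ varying so that $-\Delta/N^a\to b\in[-\infty,\infty]$. Up to lattice shifts and subsequences, the normalized densities of ground states converge to $\delta(x-\zeta)$, where $\zeta$ is an extremum of $f$. It is a minimum if $b<b_*$ and a maximum if $b>b_*$.*

*Proof.* Ground states satisfy (9), so they concentrate at a point $\zeta$ by Steps 2–4 above. Put $\ell=N^{-1/(s+2)}$, so that $\ell^{-2}=N\ell^s=N^a$.

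For an upper bound, insert $\ell^{-1/2}\Phi((x-x_0)/\ell)$ in (7). Here $\Phi$ is smooth, normalized and compactly supported, and $x_0$ is an extremum of $f$. Since $f'(x_0)=0$, the first term of (8) contributes $O(N\ell^4)=o(N^a)$. By (2), the energy of the trial state is

$$
\Delta f^2(x_0)+O(|\Delta|\ell^2)+N^a\Big[\tfrac12\|\Phi'\|^2+\tfrac12\kappa f^2(x_0)\iint|x-y|^s\Phi^2\Phi^2+o(1)\Big]. \tag{11}
$$

By scaling, the infimum over $\Phi$ of the first two terms in the bracket is $e_s[\kappa f^2(x_0)]^a$. If $b=\pm\infty$, comparison of (11) with $e\ge\Delta\langle f^2\rangle$ already shows that $\zeta$ minimizes $\mathrm{sgn}(\Delta)f^2$.

Let $b$ be finite, and put $W(z)=-bz+e_s(\kappa z)^a$. By (11),

$$
\limsup N^{-a}e\le\min\{W(f_{\min}^2),W(f_{\max}^2)\}. \tag{12}
$$

In particular, $\|\psi'\|^2+N\Gamma\le CN^a$. Let $x_N\to\zeta$ be the median of $\nu$, and set $\Phi_N(y)=\ell^{1/2}\psi(x_N+\ell y)$. These functions are bounded in $H^1$, and (8) gives

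$$
\iint\min(|y-y'|^s,\ell^{-s})\,\Phi_N^2(y)\Phi_N^2(y')\le C .
$$

Half of the weight of $\Phi_N^2$ lies on each side of zero, so its weight in $|y|>L$ is at most $C/\min(L,\ell^{-1})^s$. A subsequence therefore converges to a normalized $\Phi$, weakly in $H^1$ and locally uniformly. Dropping the first term of (8), and using (2) and Fatou's lemma, we obtain

$$
\liminf N^{-a}e\ge W(f^2(\zeta)).
$$

As $a<1$, the function $W$ is strictly concave. Comparison with (12) forces $f^2(\zeta)$ to be an endpoint of $[f_{\min}^2,f_{\max}^2]$ at which $W$ is smallest. The two endpoint values coincide exactly at $b=b_*$. ∎

In a deep lattice, the ground state thus jumps by half a period at

$$
N=N_0+\frac\pi5\,b_*N_0^a+o(N_0^a). \tag{13}
$$

For $R_2$ this reads $N=\pi\beta/5+\pi\sqrt{6\pi\beta}/(20f_0)+o(\sqrt\beta)$. For $R_1$ the correction is of order $\beta^{2/3}$, so the cusp of the kernel changes its exponent.

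Near the jump, $\mu=(\psi,H\psi)-NQ(\psi)=-\beta f^2(\zeta)+o(\beta)$. The ground states therefore skip, to leading order, the interval $-\beta f_{\max}^2<\mu<-\beta f_{\min}^2$. This agrees qualitatively with Fig. 2 of [12], where two stable branches, centered half a period apart, are separated by an unstable one.

## 4. Dynamics of bright solitons

We keep $g=0$ and $f_1<f_0$, and kick a ground state $u>0$ by taking $\phi(x,0)=u(x)e^{ivx}$. Put $\psi=\phi/\sqrt N$ and $j=\mathrm{Im}(\psi^*\psi_x)$. The mean velocity, the displacement and the internal energy are

$$
P=\int j,\qquad X=\int_0^tP\,dt',\qquad \eta=\tfrac12\|(-i\partial_x-P)\psi\|^2+\tfrac12N\Gamma .
$$

By (7), the quantity $e=\frac12P^2+\Delta\langle f^2\rangle+\eta$ is conserved.

Point-particle limits in slowly varying external potentials are known for local and Hartree nonlinearities [18, 19]. We use an energy method in the spirit of [18]. Identity (7) allows us to dispense with uniqueness or nondegeneracy of the soliton's profile.

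**Theorem 5.** *Let $N\to\infty$, with the ground states concentrating at $\zeta_0$.*

*(a) Suppose that $\Delta/N\to\Delta_0$ and $v/\sqrt N\to v_0$, both limits being finite. Then $|\psi(x,\tau/\sqrt N)|^2\to\delta(x-\zeta(\tau))$, uniformly on bounded intervals of $\tau$, where*

$$
\zeta_{\tau\tau}=-\Delta_0(f^2)'(\zeta),\qquad \zeta(0)=\zeta_0,\qquad \zeta_\tau(0)=v_0. \tag{14}
$$

*(b) Suppose that $|\Delta|\le CN^a$, $v\le\sqrt N$ and $v/N^{a/2}\to\infty$. Then $P=v(1+o(1))$ and $\Gamma\to0$ throughout a displacement $X=c\ln(v^2/N^a)$.*

*Proof.* The momentum balance for Eq. (1) is

$$
P_t=-\Delta\langle(f^2)'\rangle-\tfrac12N\iint D\gamma\,\nu\nu ,
$$

the term containing $R'$ having canceled by antisymmetry. From (8),

$$
D\gamma=R_0[f(x)-f(y)][f'(x)-f'(y)]+[f'(x)f(y)+f(x)f'(y)][R_0-R(x-y)].
$$

Since $\gamma\ge c\min(|x-y|^2,1)$ and $f\ge f_{\min}$, we have $|D\gamma|\le C\gamma$. Hence

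$$
|P_t+\Delta\langle(f^2)'\rangle|\le C\eta. \tag{15}
$$

The lower bound on $\gamma$ also gives $\mathrm{Var}((f^2)')\le C\Gamma\le C\eta/N$. The continuity equation, the relation $\int(j-P\nu)=0$ and the Cauchy–Schwarz inequality then yield

$$
\Big|\frac d{dt}\langle f^2\rangle-P\langle(f^2)'\rangle\Big|=\Big|\int\big[(f^2)'-\langle(f^2)'\rangle\big](j-P\nu)\Big|\le\frac{C\eta}{\sqrt N}.
$$

Differentiating the conserved energy and using these two bounds, we arrive at a closed inequality:

$$
|\eta_t|\le C\big(|P|+|\Delta|/\sqrt N\big)\eta. \tag{16}
$$

The kick does not change $\eta$, so $\eta(0)$ equals the ground state's value of $e-\Delta\langle f^2\rangle$. Use (11) with $x_0$ minimizing $\Delta f^2$. In both (a) and (b) we have $|\Delta|\le CN$, and $a\ge\frac12$, so $\eta(0)\le CN^a$.

(a) Energy conservation gives $|P|\le C\sqrt N$. By (16), $\eta\le CN^ae^{C\tau}=o(N)$ on bounded intervals of $\tau$. For a bounded $C^1$ function $\chi$ with bounded derivative, the continuity equation gives

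$$
\Big|\int\chi(x-X(t))\,\nu(x,t)\,dx-\int\chi(x)\,\nu(x,0)\,dx\Big|\le\|\chi'\|_\infty\int_0^t\sqrt{2\eta}\,dt'=\|\chi'\|_\infty\, o(1).
$$

So the density stays concentrated at $\zeta_0+X$, and $\langle(f^2)'\rangle=(f^2)'(\zeta_0+X)+o(1)$. Inequality (15) becomes $X_{\tau\tau}=-\Delta_0(f^2)'(\zeta_0+X)+o(1)$, and Gronwall's inequality gives (14).

(b) As long as $P\ge v/2$, we have $|\Delta|/\sqrt N\le CP$, and (16) gives $\eta\le CN^ae^{C_1X}$. For $X\le(2C_1)^{-1}\ln(v^2/N^a)$ this implies $\eta\le CN^{a/2}v$. Energy conservation then gives $|P^2-v^2|\le CN^{a/2}v=o(v^2)$, so the condition $P\ge v/2$ persists over this whole distance. Finally, $\Gamma\le2\eta/N\le CN^{(a-1)/2}\to0$. ∎

In the original variables, Eq. (14) is $\zeta_{tt}=(10/\pi)(N-N_0)ff'$. Its depinning velocity and its frequency of small oscillations are given by

$$
v_c^2=\frac{40}{\pi}f_0f_1|N-N_0|,\qquad \omega_\zeta^2=\frac{10}{\pi}k^2f_1(f_0\pm f_1)|N-N_0|,
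$$

with the upper sign for $N>N_0$. These are leading-order laws for $|N-N_0|$ comparable to $N$, on the time scale of Theorem 5(a).

At $N=N_0$ the two lattices cancel. By part (b), the soliton then crosses an unboundedly growing number of periods at nearly constant velocity. This happens even when its kinetic energy per particle is a vanishing fraction of the depth of the linear lattice, $4\beta f_0f_1$.

## 5. Conclusion

We have found the exact existence boundary for nodeless bright solitons in the nonlocal nonlinear lattice of [12]. It is the principal eigenvalue $g_*$ of the DDI on one period, and it lies above the previous numerical value. Orbitally stable ground states exist for all $g<g_*$, with a positive threshold norm precisely when $g\ge g_0$.

Ground states obey the VK inequality, but so does an exponentially unstable family. For $g\le0$ and large norm, a stable nodeless soliton must be a single peak. Away from $N=\pi\beta/5$, the peak must sit at the site selected by the sign of $N-\pi\beta/5$. For $g=0$, the ground state switches sites at the norm given by Eq. (13), where the lattice also becomes nearly transparent to moving solitons.

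Theorems 3–5 are large-norm results for a field of constant sign, and they do not cover $g>0$. We have not proved that the ground state is unique up to phase and lattice shifts, or that every single peak at the selected site is stable. These questions remain open, as does the mobility of solitons over unlimited times.
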